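# A provably convergent solver for coupled modified diffusion equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neural networks have been used to solve the coupled modified diffusion equations of polymer self-consistent field theory, with stability and scaling inferred from numerical tests. We give a training rule for which these properties are theorems. For an incompressible block copolymer melt at any segregation strength, the rule reduces the mean-square self-consistency error to $\epsilon$ within $\lceil25/\epsilon\rceil$ epochs, from any initial composition. The number of linear solves per epoch is independent of the dimension, the cell and the mesh, and the fitting errors of the networks do not accumulate. On a mesh, almost every initial guess leads to a linearly stable structure. The analysis also shows that the incompressibility pressure exists as a classical function in every dimension.

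***Introduction.—*** Neural networks are now a common tool for the differential equations of physics. Building on Ref. [1], Wei, Jiang, and Chen [2] applied them to modified diffusion equations and reported two numerical findings. For one linear equation in $D$ dimensions, the number of training epochs grew as $M\propto D^{1.9}$. For the coupled equations of self-consistent field theory (SCFT) [3], training from random parameters recovered the known ordered phases. They put the method forward as a remedy for the instabilities of conventional algorithms.

This Letter presents a solver for the coupled, nonlinear problem with proven stability and convergence. Its epoch count is bounded independently of $D$. The results need no weak coupling, no compressibility, and no initial guess close to a solution.

The idea is to change the function that the network represents. The difficult unknown is the pressure, which can oscillate strongly while barely changing the density. We represent instead the density that a reference melt, made of homopolymers of all lengths, would have in that pressure. The pressure follows from this density by an explicit formula. A pointwise correction of the reference density then obeys a maximum principle and contracts at a dimension-free rate.

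Established SCFT algorithms include semi-implicit relaxation [4] and Anderson mixing [5]. Learned surrogates and neural operators now accelerate such calculations [6–8]. To our knowledge, none of these methods has a global convergence proof for the incompressible equations. For neural solvers in general, there are approximation theorems for linear parabolic equations [9] and long-time training theorems for a class of nonlinear equations [10]. These do not address the nonlocal constraint or the multiple solutions of SCFT.

Several of our ingredients are known. The function $h$ below is the landscape function of Ref. [11], and its gradient energy is the Lifshitz entropy [12]. Exactly invertible reference systems are used in electronic density inversion [13]. The descent arguments follow Refs. [14,15], and the analysis of limits follows Refs. [16,17]. The new estimates are Lemmas 1 and 2.

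***Main procedure.—*** Let $\mathsf L=\frac16\nabla^2$ on a fixed periodic cell in $D$ dimensions. We treat in parallel any finite mesh with
$$\mathsf Lv(x)=\sum_yj_{xy}[v(y)-v(x)],\qquad j_{xy}=j_{yx}\ge0,$$
which includes the standard finite-difference Laplacian. The spatial average is $\langle\cdot\rangle$, and $\|v\|^2=\langle v^2\rangle$.

A chain has contour variable $0\le t\le1$, with $s(t)=1$ on A segments and $s(t)=-1$ on B segments. Any finite sequence of blocks containing both species is allowed. Put $K=\chi N/2>0$, where $\chi N$ is the segregation strength. In the field $W=\xi(\mathbf x)-Ks(t)m(\mathbf x)$, the propagators obey
$$\partial_tq_1=(\mathsf L-W)q_1,\qquad-\partial_tq_2=(\mathsf L-W)q_2,\tag{1}$$
with $q_1(\mathbf x;0)=q_2(\mathbf x;1)=1$. The total density $\phi=\phi_A+\phi_B$ and the composition $\mu=\phi_A-\phi_B$ are
$$\phi=z\int_0^1q_1q_2\,dt,\qquad\mu=z\int_0^1s\,q_1q_2\,dt.\tag{2}$$

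The SCFT equations are $\phi=1$ and $m=\mu$. Since $\langle\phi\rangle=zQ$ with $Q=\langle q_1(\cdot;1)\rangle$, they imply the usual normalization $z=1/Q$. Choosing $z$ therefore only fixes the additive constant in the pressure $\xi$. Our cost function is
$$J=\tfrac12\|\phi-1\|^2+\tfrac12\|m-\mu\|^2,\tag{3}$$
evaluated with the exact propagators of the current fields.

Two networks represent $m$ and a positive function $h$, which determines the pressure through
$$\xi=\frac{1+\mathsf Lh}{h}.\tag{4}$$
Fix the constants
$$z=4e^K,\qquad a=\tfrac14e^{-2K},\qquad b=e^{1/a},\qquad\eta=\tfrac14a^2.\tag{5}$$
We call the fields *admissible* if $a\le h\le b$ and $|m|\le1$. In the continuum we also require $m$ and the second derivatives of $h$ to be Hölder continuous.

One epoch consists of $k$ pressure steps,
$$h^2\leftarrow h^2+\eta(1-\phi),\tag{6}$$
followed by one mixing step,
$$m\leftarrow\tfrac12\big(m+[\mu]\big),\tag{7}$$
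where $[\mu]$ is $\mu$ clipped to $[-1,1]$. The linear equations (1) are solved before each step.

A network reproduces these updates only approximately. A continuum step has *tolerance* $\tau$ if its output is admissible and its deviation from the exact update satisfies
$$\|\delta h\|_\infty^2+\|\nabla\delta h\|^2\le\tau^2,\qquad\|\delta m\|\le\tau.$$
Errors made in solving Eq. (1), for example by the method of Ref. [2], count toward $\tau$. Sigmoid networks with one hidden layer and periodic inputs are dense in $C^1$ [18]. They can thus meet any $\tau>0$, if the target is first shrunk slightly into the interior of its allowed range. On a mesh we take $\tau=0$.

Throughout, $C\ge1$ denotes constants that may change from line to line. Each depends only on $\chi N$ and is at most an absolute power of $b$.

***Diffusion equation.—*** We first hold $m$ fixed. Stability rests on a pointwise bound for the density produced by Eq. (1).

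**Lemma 1.** *Admissible fields satisfy*
$$h^2/b^2\le\phi\le h^2/a^2.\tag{8}$$
*Steps (6) and (7) preserve admissibility, and step (6) multiplies $h^2$ by a factor in $[\frac34,\frac54]$.*

*Proof.* Let $H=-\mathsf L+\xi$, $T_t=e^{-tH}$ and $g_t=T_t1$. Equation (4) says that $Hh=1$. Since $T_t$ preserves positivity,
$$T_th=h-\int_0^tg_{t'}\,dt',\qquad T_th/b\le g_t\le T_th/a.\tag{9}$$
Integrating these differential inequalities gives $e^{-t/a}h\le T_th\le e^{-t/b}h$. Hence
$$h=\int_0^\infty g_t\,dt,\qquad h/b^2\le g_t\le h/a\quad(0\le t\le1).\tag{10}$$

Put $\rho=\int_0^1g_tg_{1-t}\,dt$. Then $\rho\le(h/a)\int_0^1g_t\,dt\le h^2/a$. For a lower bound, consider two cases at each point:

- If $\int_0^1g_t\,dt\le h/2$, Eq. (9) gives $g_t\ge h/(2b)$ on $[0,1]$, so $\rho\ge h^2/(4b^2)$.
- Otherwise, Eq. (10) gives $\rho\ge(h/2)(h/b^2)$.

Because $|W-\xi|\le K$, the comparison principle gives $ze^{-K}\rho\le\phi\le ze^K\rho$, that is, $4\rho\le\phi\le\rho/a$. This proves Eq. (8).

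The updated $h^2$ therefore lies between $h^2(1-\eta/a^2)+\eta\ge a^2$ and $h^2(1-\eta/b^2)+\eta\le b^2$. Both $1/h^2$ and $\phi/h^2$ lie in $(0,a^{-2}]$, so the relative change is at most $\eta/a^2=\frac14$. Step (7) keeps $|m|\le1$. In the continuum, parabolic Schauder regularity on each block shows that the updates retain the required smoothness. ∎

To measure progress, let $R$ be the law of the reversible process $X_t$ with generator $\mathsf L$ and a uniform starting point. By the Feynman–Kac formula, the path measure $dP=z\exp(-\int_0^1W\,dt)\,dR$ has mass $zQ$ and time marginals $zq_1q_2$. The functional
$$\Omega(\xi,m)=\langle\xi\rangle+zQ$$
is thus jointly convex, with derivatives $1-\phi$ in $\xi$ and $K\mu$ in $m$.

Let primes refer to a second admissible function $h'$ at the same $m$. Define
$$\Phi(y)=e^{-y}-1+y,\qquad Z_{t_1,t_2}=\int_{t_1}^{t_2}(\xi'-\xi)(X_t)\,dt,\qquad Z=Z_{0,1}.$$
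We use two measures of distance:
$$\mathcal E(h,h')=\Omega'-\Omega-\langle(1-\phi)(\xi'-\xi)\rangle=\int\Phi(Z)\,dP,\tag{11}$$
$$\mathcal B(h,h')=\langle h'-h+h^2(\xi'-\xi)\rangle=\langle(h-h')H'(h-h')\rangle.\tag{12}$$
The last equality follows from $Hh=H'h'=1$. These are the relative entropies of the true melt and of the reference melt, whose density is $h^2$.

Integration by parts gives
$$\langle vHv\rangle=\langle v^2/h\rangle+\tfrac16\langle h^2|\nabla(v/h)|^2\rangle.\tag{13}$$
On a mesh the last term is $\frac12\langle\sum_yj_{xy}h_xh_y(v_x/h_x-v_y/h_y)^2\rangle$. We also note that $\Phi(y)-(1-e^{-y/2})^2=2\Phi(y/2)\ge0$, so
$$(1-e^{-y})^2\le2(1+e^{-y})\Phi(y).\tag{14}$$

The next two lemmas are proved in the Supplemental Material.

**Lemma 2.** *For admissible $h,h',m$, with $\psi=\ln(h'/h)$,*
$$C^{-1}\mathcal B(h,h')\le\mathcal E(h,h')\le3a^{-2}e^{\|\psi\|_\infty}\mathcal B(h,h').\tag{15}$$
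*Moreover, $\mathcal B(h,h')\le C\mathcal B(h',h)$.*

**Lemma 3.** *For each admissible $m$, exactly one continuous pressure $\xi_*$ gives $\phi=1$. It has the form (4) with an admissible $h_*$. In a given cell, the resulting compositions $\mu_*(m)$ obey a Hölder bound that is uniform in $m$.*

By convexity, $\xi_*$ minimizes $\Omega(\cdot,m)$. Write the minimum as $\Omega_*(m)$ and define the pressure error
$$\Delta(h,m)=\Omega(\xi,m)-\Omega_*(m)=\mathcal E(h_*,h).$$

**Theorem 1.** *There is a constant $C_1$ of the same type as $C$ such that all admissible fields satisfy*
$$\|\phi-1\|^2+\|\mu-\mu_*\|^2+\|h-h_*\|^2\le C_1\Delta(h,m).\tag{16}$$
*If $h^{(k)}$ results from $k$ pressure steps of tolerance $\tau$, starting at $h$, then*
$$\Delta(h^{(k)},m)\le Ce^{-k/C}\Delta(h,m)+C\tau^2.\tag{17}$$

*Proof.* By Lemma 2, $\Delta(h,m)$ and $\mathcal B(h,h_*)$ agree up to a factor $C$. Equation (13) then bounds $\|h-h_*\|^2$.

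The differences $\phi-1$ and $\mu-\mu_*$ are contour integrals, with weights $1$ and $s$, of the marginals of $(e^{-Z}-1)P_*$. Here $Z=\int_0^1(\xi-\xi_*)(X_t)\,dt$. By Cauchy–Schwarz and Eq. (14), each has squared norm at most $2\|1+\phi\|_\infty\Delta$. With Eq. (8), this proves Eq. (16).

Let $h_+$ be the exact output of step (6). From Eqs. (12), (6) and (11),
$$\begin{aligned}\mathcal B(h,h_*)-\mathcal B(h_+,h_*)-\mathcal B(h,h_+)&=\eta\langle(1-\phi)(\xi_+-\xi_*)\rangle\\&=\eta\big[\Delta(h_+,m)+\mathcal E(h,h_*)-\mathcal E(h,h_+)\big].\end{aligned}$$
Lemmas 1 and 2 give $\eta\mathcal E(h,h_+)\le\frac34\sqrt{4/3}\,\mathcal B(h,h_+)\le\mathcal B(h,h_+)$. Therefore
$$\mathcal B(h_+,h_*)\le\mathcal B(h,h_*)-\eta\mathcal E(h,h_*)\le(1-C^{-1})\mathcal B(h,h_*).$$

By Eq. (12), the error $h-h_*$ thus contracts in the fixed norm $\langle vH_*v\rangle^{1/2}$. For a fitting error $v$, Eq. (13) gives
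$$\langle vH_*v\rangle\le\tfrac13\|\nabla v\|^2+2\langle\xi_*\rangle\|v\|_\infty^2\le C\tau^2.$$
Here we used
$$\langle1/h_*+\tfrac16|\nabla\ln h_*|^2\rangle=\langle\xi_*\rangle\le\Omega_*(m)\le\Omega(0,m)\le1/a.$$
The triangle inequality and a geometric sum yield Eq. (17). ∎

***Mesoscopic structures in block copolymers.—*** We now let $m$ evolve. Up to a constant, the SCFT free energy per chain is
$$F(m)=\tfrac K2\|m\|^2-\Omega_*(m).$$
A solution is *linearly stable* if the Hessian of $F$ has no negative eigenvalue there.

Let $(h_0,m_1)$ be any admissible initial guess. Let $(h_n,m_n)$ be the fields after the pressure steps of epoch $n$, and let $J_n$ be their cost. Put $\Gamma=\langle\mathsf Lh_0/h_0\rangle\ge0$, which vanishes for constant $h_0$.

**Theorem 2.** *There is $k_0$, depending only on $\chi N$, such that the following hold for every $k\ge k_0$.*

*(a) In every dimension, cell and mesh, and for every $M\ge1$,*
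$$\frac1M\sum_{n=1}^MJ_n\le\frac{25+\Gamma}{M}+C\tau^2.\tag{18}$$

*(b) If $\tau=0$, then $J_n\to0$. Every subsequence of $(h_n,m_n)$ has a further subsequence that converges in mean square to a classical solution of the SCFT equations. Each such limit has $F\le F(m_1)+\Delta(h_0,m_1)$.*

*(c) On a mesh, the whole sequence converges to one solution. For Lebesgue-almost every admissible initial guess, this solution is linearly stable.*

In particular, exact steps from a constant $h_0$ reach $J\le\epsilon$ within $\lceil25/\epsilon\rceil$ epochs.

The disordered melt always solves the equations, so a small cost alone does not show that a structure has been found. Parts (b) and (c) address this. If the disordered state is linearly unstable on the chosen mesh, as happens beyond the spinodal [19], a random start almost surely ends in a microphase-separated state. In the continuum, any seed with free energy below that of the disordered melt has only nonuniform limits, once preliminary pressure steps have made $\Delta(h_0,m_1)$ small enough.

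*Proof of (a).* Joint convexity gives $\Omega_*(m')\ge\Omega_*(m)+K\langle\mu_*(m)(m'-m)\rangle$. Equivalently,
$$F(m')-F(m)\le\tfrac K2\big(\|m'-\mu_*(m)\|^2-\|m-\mu_*(m)\|^2\big).\tag{19}$$
Since $|\mu_*|\le1$, the function $F$ is Lipschitz in $\|\cdot\|$ and varies by at most $2K$ over admissible fields.

The second derivative of $\Omega$ in $m$ along a direction $v$ is at most $K^2\langle\phi v^2\rangle\le C\|v\|^2$. Hence $\mu$ is Lipschitz in $m$ at fixed $h$. Using Eq. (16), we also obtain
$$\begin{aligned}\Delta(h,m')&\le\Delta(h,m)+K\langle(\mu-\mu_*)(m'-m)\rangle+C\|m'-m\|^2\\&\le C\big[\Delta(h,m)+\|m'-m\|^2\big].\end{aligned}\tag{20}$$

Define
$$d_n=C_1\Delta(h_n,m_n),\qquad r_n=2(m_{n+1}-m_n),\qquad e_n=m_n+r_n-\mu_*(m_n).$$
By Eqs. (17) and (20), we can choose $k_0\le C$ so that
$$d_{n+1}\le\tfrac1{16}\big(d_n+\|r_n\|^2\big)+C\tau^2.\tag{21}$$
Clipping does not increase the distance to $\mu_*$, so $\|e_n\|\le\sqrt{d_n}+2\tau$. Equation (19) now gives
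$$\frac{F(m_{n+1})-F(m_n)}K\le\tfrac12\langle e_nr_n\rangle-\tfrac38\|r_n\|^2\le d_n+4\tau^2-\tfrac14\|r_n\|^2.$$
Thus $V_n=F(m_n)/K+2d_n$ satisfies
$$V_{n+1}\le V_n-\tfrac78d_n-\tfrac18\|r_n\|^2+C\tau^2.\tag{22}$$

At epoch $n$ we have $\|\phi-1\|^2\le d_n$ and $\|m_n-\mu\|\le\|r_n\|+2\sqrt{d_n}+2\tau$. Therefore
$$J_n\le\tfrac{13}2d_n+\tfrac32\|r_n\|^2+6\tau^2\le12(V_n-V_{n+1})+C\tau^2.$$
Summation yields $\sum_{n\le M}J_n\le24+24d_1+CM\tau^2$.

Finally, $\Omega_*\ge\langle\xi_*\rangle\ge0$ by Eq. (13) with $v=1$. Equations (4) and (8) then give $\Delta(h_0,m_1)\le C+\Gamma$. After enlarging $k_0$, Eq. (17) gives $24d_1\le1+\Gamma+C\tau^2$. ∎

*Proof of (b).* Equation (22) implies $d_n\to0$ and $\|r_n\|\to0$. Hence $J_n\to0$ and $\|m_n-\mu_*(m_n)\|\to0$. By Lemma 3 and the Arzelà–Ascoli theorem, every subsequence has a further subsequence along which $m_n$ converges in mean square to an admissible $m_\infty$.

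Along it, Eq. (20) gives $\Delta(h_n,m_\infty)\to0$. By Eq. (16), $h_n\to h_*(m_\infty)$ and $\mu(h_n,m_\infty)\to\mu_*(m_\infty)$. The Lipschitz dependence of $\mu$ on $m$, together with $J_n\to0$, gives $m_\infty=\mu_*(m_\infty)$. The limiting fields are Hölder continuous, so Eq. (1) holds classically on each block.

Also, $F(m_\infty)\le KV_1=F(m_1)+2Kd_1$. A last enlargement of $k_0$ ensures $2Kd_1\le\Delta(h_0,m_1)$. ∎

Part (c) is proved in the Supplemental Material. The argument for (b) also shows that a classical solution attains the infimum of $F$. Indeed, Eq. (19) with $m'=\mu_*(m)$ forces $\|m-\mu_*(m)\|\to0$ along any minimizing sequence.

***Summary.—*** Writing the pressure as $(1+\mathsf Lh)/h$ turns the coupled modified diffusion equations into a problem with a provably stable and globally convergent training rule. The rule needs $O(1/\epsilon)$ linear solves, with a prefactor that depends only on $\chi N$. On a mesh, it almost surely selects a linearly stable structure.

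The guarantee has limits. It concerns rules (6) and (7), whose epochs differ from the back-propagation epochs of Ref. [2]. It counts linear solves and fits, and does not bound the cost of one solve or the network width, both of which can grow with $D$. Our step size is exponentially small in $\chi N$, and our bound on $k_0$ is doubly exponential in $\chi N$. These are worst-case constants, and we make no claim about practical speed.

## Supplemental Material

### A. Proof of Lemma 2

We will use the inequality
$$\Phi(u+v)\le e^{|v|}\big[2\Phi(u)+v^2\big].\tag{S1}$$
To prove it, start from
$$\Phi(u+v)=\Phi(u)+\Phi(v)+(1-e^{-u})(1-e^{-v}).$$
Insert the bounds $\Phi(v)\le e^{|v|}v^2/2$, $\ |1-e^{-u}|\le\Phi(u)+\sqrt{2\Phi(u)}$ and $|1-e^{-v}|\le e^{|v|}-1\le|v|e^{|v|}$. Then apply $|v|\sqrt{2\Phi(u)}\le\Phi(u)+v^2/2$.

Let $dP^0=\exp(-\int_0^1\xi\,dt)\,dR$ and $\mathcal E^0=\int\Phi(Z)\,dP^0$. Since $|W-\xi|\le K$, we have $4\mathcal E^0\le\mathcal E\le\mathcal E^0/a$. Equations (4) and (12) give
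$$\mathcal B=\Big\langle\frac{(h-h')^2}{h'}\Big\rangle+I,\qquad I=\Big\langle h^2\Big(\frac{\mathsf Lh'}{h'}-\frac{\mathsf Lh}h\Big)\Big\rangle.\tag{S2}$$
By Eq. (13), $I=\frac16\langle h^2|\nabla\psi|^2\rangle$. On a mesh,
$$I=\tfrac12\Big\langle\sum_yj_{xy}\frac{(h_xh'_y-h_yh'_x)^2}{h'_xh'_y}\Big\rangle.$$
In both cases $I\ge0$ and $\mathcal B(h,h')\le(b/a)^2\mathcal B(h',h)$.

*Upper bound.* Expanding $\Phi$ and using $h=\int_0^\infty g_t\,dt$ shows that
$$\mathcal B=\int_0^\infty d\theta\int\Phi(Z_{0,\theta})\,e^{-\int_0^\theta\xi\,dt}\,dR.$$
Keep only $\theta\ge1$ and fix the path on $[0,1]$. Its continuations have total weight $h(X_1)$, and the mean of $e^{-Z_{1,\theta}}$ over them is $e^{\psi(X_1)}$. Since $\Phi(y)$ is convex as a function of $e^{-y}$, Jensen's inequality gives
$$\int\Phi\big(Z-\psi(X_1)\big)\,dP^0\le\mathcal B/a.$$
Also $\psi^2\le2\cosh\psi-2=(h-h')^2/(hh')$, so Eqs. (10) and (S2) give
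$$\int\psi(X_1)^2\,dP^0=\langle g_1\psi^2\rangle\le\mathcal B/a.$$
Equation (S1) yields $\mathcal E^0\le3e^{\|\psi\|_\infty}\mathcal B/a$, as required.

*Lower bound, first step: the propagators.* Define
$$dR_h=h(X_0)h(X_1)\exp\Big(-\int_0^1\frac{\mathsf Lh}h(X_t)\,dt\Big)dR.$$
This is a stationary, reversible Markov path measure with time marginals $h^2$. It satisfies $a^2\le dR_h/dP^0\le b^3$.

Put $\ell_t=\ln(g'_t/g_t)$. Equation (10) and $1/a\le b$ give $|\ell_t|\le5\ln b$ on $[0,1]$. For a path functional $Y$, set
$$\mathcal N(Y)^2=\int\min(|Y|,10\ln b)^2\,dR_h.$$
Then $\mathcal N$ obeys the triangle inequality, and $\mathcal N(Y)^2\le C\int\Phi(Y)\,dP^0$.

Under $P^0$, the conditional mean of $e^{-Z}$ given the path up to time $t$ is $\exp[-Z_{0,t}+\ell_{1-t}(X_t)]$. Given only $X_t$, it is $\exp[(\ell_t+\ell_{1-t})(X_t)]$. With $\varepsilon=C\sqrt{\mathcal E}$, Jensen's inequality therefore gives
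$$\mathcal N\big(Z_{0,t}-\ell_{1-t}(X_t)\big)\le\varepsilon,\qquad\mathcal N\big((\ell_t+\ell_{1-t})(X_t)\big)\le\varepsilon.\tag{S3}$$
Adding the two functionals, we find
$$\mathcal N\big(Z_{0,t}+\ell_t(X_t)\big)\le2\varepsilon\qquad(0\le t\le1).\tag{S4}$$

For $t\le\frac12$, reversing the path on $[0,2t]$ gives $\mathcal N(Z_{t,2t}+\ell_t(X_t))\le2\varepsilon$. Combining this with Eq. (S4) at times $t$ and $2t$ yields
$$\mathcal N\big(2\ell_t(X_t)-\ell_{2t}(X_{2t})\big)\le6\varepsilon.$$
The truncation in $\mathcal N$ does not affect $\ell_t$ or $2\ell_t$. With Eq. (S3), we obtain for $t\le\frac12$
$$2\|h\ell_t\|\le\|h\ell_{2t}\|+6\varepsilon,\qquad\|h\ell_{1-t}\|\le\|h\ell_t\|+\varepsilon.$$
The finite number $\Lambda=\sup_{t\le1}\|h\ell_t\|$ thus satisfies $\Lambda\le\Lambda/2+4\varepsilon$. This doubling argument is the one used for approximately additive functions [20]. It follows that $\|g_t-g'_t\|\le C\sqrt{\mathcal E}$ on $[0,1]$.

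*Second step: the function $h$.* By Eq. (9),
$$(1-T_1)(h-h')=\int_0^1(g_t-g'_t)\,dt+(T_1-T'_1)h'.$$
The Feynman–Kac formula, Cauchy–Schwarz and Eq. (14) give
$$\|(T_1-T'_1)h'\|^2\le2b^2\|g_1+g'_1\|_\infty\,\mathcal E^0.$$
Equation (13) implies $H\ge1/b$, so $T_1$ has mean-square operator norm at most $e^{-1/b}$. Hence $\|h-h'\|^2\le C\mathcal E$.

*Third step: the gradient term.* Set
$$Y=Z-\int_0^1\Big(\frac1{h'}-\frac1h\Big)(X_t)\,dt-\psi(X_1)+\psi(X_0).$$
Stationarity gives $\int Y\,dR_h=I$. Moreover, $e^{-Y}dR_h=(h/h')^2(X_0)\,dR_{h'}$, which has the same mass $\langle h^2\rangle$ as $R_h$. Thus $I=\int\Phi(Y)\,dR_h$.

We have $|Y-Z|\le5\ln b$ and $\int(Y-Z)^2\,dR_h\le C\|h-h'\|^2$. Equation (S1) and the second step give $I\le C\mathcal E$. By Eq. (S2), $\mathcal B\le C\mathcal E$. ∎

### B. Proof of Lemma 3

*Uniqueness.* Two continuous pressures with $\phi=1$ both minimize $\Omega$. Equation (11), which holds for all continuous pressures, forces $Z=0$ almost surely. Paths stay in any given neighborhood with positive probability, so the pressures coincide.

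*Existence.* By Eq. (8), the map $S(h)=h/\sqrt\phi$ takes values in $[a,b]$. Its fixed points have $\phi=1$. On a mesh, Brouwer's theorem supplies one.

In the continuum we need compactness. The constants $c$ in this section may depend on $D$ and the cell. They do not enter the convergence rates. Put $u_i=q_i/h$, so that
$$S(h)=\Big(z\int_0^1u_1u_2\,dt\Big)^{-1/2}.$$
The function $u=u_1$ is bounded by $e^K/a$ and solves
$$\partial_tu=\mathcal Lu-(1/h-Ksm)u,\qquad u(0)=1/h,\qquad\mathcal L=\tfrac16h^{-2}\nabla\cdot(h^2\nabla).\tag{S5}$$
The same holds for $u_2$ with the contour reversed.

We use three standard estimates, with constants depending on the ellipticity ratio $b^2/a^2$.

1. Gaussian bounds on the time derivative of the heat kernel give $\|\mathcal Le^{t\mathcal L}v\|_\infty\le ct^{-1}\|v\|_\infty$ for $t\le1$ [21].
2. For some $\beta\in(0,1)$, bounds on $w$ and $\mathcal Lw$ in a ball control the $C^\beta$ norm of $w$ in the ball of half the radius [22, Theorem 8.24].
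3. They also control its $C^{1,\beta}$ norm, with a constant depending in addition on $\|h\|_{C^\beta}$ [22, Theorem 8.32].

Apply these on balls of radius $\sqrt t$, and treat the last term of Eq. (S5) as a bounded source in Duhamel's formula. This gives
$$\|u(t)\|_{C^\beta}\le ct^{-\beta/2},\qquad\|u(t)\|_{C^{1,\beta}}\le c(\|h\|_{C^\beta})\,t^{-(1+\beta)/2}.$$
The singularities are integrable, and they occur at opposite ends of the chain for $u_1$ and $u_2$. Hence $\|S(h)\|_{C^\beta}\le R_0$ for every admissible $h$. If $\|h\|_{C^\beta}\le R_0$, then also $\|S(h)\|_{C^{1,\beta}}\le R_1$. Neither $R_0$ nor $R_1$ depends on $m$.

Now suppose $\|h\|_{C^{1,\beta}}\le R_1$, and choose $0<\alpha\le\beta$ with $m\in C^\alpha$. Rewrite Eq. (S5) as
$$\partial_tu-\mathsf Lu=\tfrac13\nabla\ln h\cdot\nabla u-(1/h-Ksm)u.$$
The right side has $C^\alpha$ norm at most $c\|u\|_{C^{1,\alpha}}$. The free heat semigroup maps $C^\alpha$ to $C^{1,\alpha}$ with norm at most $ct^{-1/2}$. The singular Gronwall inequality therefore bounds $\|u(t)\|_{C^{1,\alpha}}$ uniformly.

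The same semigroup maps $C^{1,\alpha}$ and $C^\alpha$ to $C^{2,\alpha/2}$ with norms at most $ct^{-1/2}$ and $ct^{-1+\alpha/4}$. Consequently $\|u(t)\|_{C^{2,\alpha/2}}\le ct^{-1/2}$, and $\|S(h)\|_{C^{2,\alpha/2}}\le R_2$.

Choose the $R_i$ successively, each at least $b$. The functions with $a\le h\le b$ that obey all three bounds form a nonempty convex set. This set is compact in $C^2$ and is mapped into itself by $S$. The Feynman–Kac formula makes $S$ continuous from $C^2$ to $C^0$, and compactness makes it continuous into $C^2$. Schauder's fixed-point theorem gives $h_*$.

Finally, $\mu_*=zh_*^2\int_0^1su_1u_2\,dt$ is bounded in $C^\beta$ independently of $m$. ∎

### C. Proof of Theorem 2(c)

Constants $c$ may now depend on the mesh. Write the Hessian of $\Omega$ in $(\xi,m)$ as
$$\begin{pmatrix}\mathsf A&\mathsf U\\\mathsf U^T&\mathsf Y\end{pmatrix}\ge0.$$
The argument for uniqueness in Sec. B shows that $\mathsf A>0$. By the implicit function theorem, $\xi_*$ and $F$ are real analytic near the admissible set. The Hessian of $F$ is $K-\Sigma$, where $\Sigma=\mathsf Y-\mathsf U^T\mathsf A^{-1}\mathsf U$.

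*Convergence.* Put $w_n=(h_n,m_n)$ and $\omega_n=\|r_n\|+\sqrt{d_n}$. Consider the analytic function $V=F/K+2C_1\Delta$. We have three bounds.

- Equation (22) gives $V_n-V_{n+1}\ge\omega_n^2/16$.
- Equations (16), (20) and (21) give $|w_{n+1}-w_n|\le c\,\omega_n$.
- We have $\nabla F(m_n)/K=e_n-r_n$, and $\nabla\Delta$ vanishes at $h=h_*(m)$. With Eq. (16), this gives $|\nabla V(w_n)|\le c\,\omega_n$.

Thus $V_n-V_{n+1}\ge c^{-1}|\nabla V(w_n)|\,|w_{n+1}-w_n|$, and $V_{n+1}=V_n$ implies $w_{n+1}=w_n$. By the Łojasiewicz inequality, a sequence with these two properties converges if it stays in a compact set near which $V$ is analytic [16]. By part (b), its limit is a solution.

*Preimages of null sets are null.* Differentiating $Hh=1$ gives $\delta(h^2)=-\mathsf G\,\delta\xi$, where $\mathsf G=2hH^{-1}h>0$. Letting $h'\to h$ in Eq. (15) gives $\eta\mathsf A\le\frac34\mathsf G$. The derivative of a pressure step is
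$$\delta(h_+^2)=-(\mathsf G-\eta\mathsf A)\delta\xi+\eta\mathsf U\delta m,$$
with $\delta m$ unchanged. It is therefore invertible.

At each point, the mixing step agrees with one of finitely many analytic maps that leave $h$ unchanged. Their derivatives in $m$ are $\frac12(1+\Pi\mathsf Y/K)$, where $\Pi$ projects onto the unclipped sites. These are invertible, because $\Pi\mathsf Y$ has nonnegative eigenvalues. Hence the preimage of a null set under one epoch is null.

*Unstable solutions have an expanding direction.* At a solution $|\mu|<\phi=1$, so clipping is inactive nearby. To first order, the $k$ pressure steps multiply $\delta\xi+\mathsf A^{-1}\mathsf U\delta m$ by
$$\Theta=(1-\eta\mathsf G^{-1}\mathsf A)^k.$$
This matrix is self-adjoint in the inner product defined by $\mathsf A$, and its spectrum lies in $(0,1)$. The eigenvalue equations for one epoch are
$$\zeta\,\delta\xi=\Theta\,\delta\xi-(1-\Theta)\mathsf A^{-1}\mathsf U\delta m,$$
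$$(2\zeta-1)K\,\delta m=\zeta\,\mathsf U^T\delta\xi+\mathsf Y\delta m.$$
For $\zeta\ge1$, eliminating $\delta\xi$ gives $(2\zeta-1)K\,\delta m=\Sigma(\zeta)\delta m$, where
$$\Sigma(\zeta)=\mathsf Y-\zeta\,\mathsf U^T(\zeta-\Theta)^{-1}(1-\Theta)\mathsf A^{-1}\mathsf U.$$
This matrix is symmetric, continuous and bounded on $\zeta\ge1$, and $\Sigma(1)=\Sigma$.

At an unstable solution, the largest eigenvalue of $\Sigma$ exceeds $K$. By the intermediate value theorem, the largest eigenvalue of $\Sigma(\zeta)$ equals $(2\zeta-1)K$ for some $\zeta>1$. The epoch map therefore has an eigenvalue greater than one.

The center-stable manifold theorem [23, Theorem III.7] applies to such a fixed point of a local diffeomorphism. It gives a neighborhood such that all points whose forward orbits remain there lie on a disc of positive codimension. Countably many of these neighborhoods cover the unstable solutions. Every initial guess that converges to an unstable solution thus lies in an iterated preimage of one of countably many discs. These preimages form a null set. ∎
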